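# Computation Offloading with Energy Harvesting Devices: The Required Battery Capacity up to an Additive Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile-edge computing (MEC) device that runs on harvested energy must trade execution cost against battery size. For i.i.d. side information, Mao, Zhang and Letaief proved that their LODCO algorithm has optimality gap at most $\nu(E_{\min})+C/V$ with a battery of order $V/E_{\min}$. We replace this guarantee by an optimal one and relax the independence assumption. First, we give an online algorithm that uses no statistics. For every stationary process and every $B$, its cost with capacity $B+3E_{\max}$ is at most that of the best causal policy with capacity $B$, where $E_{\max}$ is the per-slot discharge limit. Second, for i.i.d. or hidden Markov side information with arbitrary distributions, we show that the least capacity permitting a gap $\varepsilon$ is an explicit one-dimensional integral, up to an error bounded independently of $\varepsilon$. In general this error does not tend to a limit.

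## I. Introduction

A device served by an MEC server can compute a task itself, offload it, or drop it. With energy harvesting (EH), each choice also limits what the device can afford later. A designer therefore needs to know how to operate a given battery, and how large the battery should be.

Mao, Zhang and Letaief [1] formulated this problem with a cost that combines delay and task failure. Their main result [1, Theorem 1] states that, for i.i.d. side information,

$$\mathrm{EC}_{\rm LODCO}\le \mathrm{EC}^*(\infty)+\nu(E_{\min})+C/V. \tag{1}$$

Here $\mathrm{EC}^*(\infty)$ is the optimal cost with an unlimited battery, and $\nu(E_{\min})$ is the loss caused by an artificial floor $E_{\min}$ on the energy of an execution. The battery must have order $V/E_{\min}$. Under Rayleigh fading, (1) thus certifies a gap $\varepsilon$ with capacity $O(\varepsilon^{-1}\log(1/\varepsilon))$. In this paper, we determine the capacity that is actually needed and attain it without statistical knowledge.

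### A. Related Works

For EH networks, Huang and Neely [2] obtained a gap $O(\varepsilon)$ with capacity $O(1/\varepsilon)$, and with capacity $O(\log^2(1/\varepsilon))$ under a polyhedral condition on the dual function. Learning was later used to speed up convergence [3] and to handle outdated information [4]. For smooth utilities, Srivastava and Koksal [5] achieved a gap of order $(\log B)^2/B^2$. Related queueing tradeoffs include the square-root law of [6] and the matching orders in [7]. Exponential decay in the capacity appears in [8], [9]. These works give orders or exponents for particular classes of instances.

The closest precedent for our formula is the explicit solution of Brownian drift control on an interval by Ata, Harrison and Shepp [10]. It leads to an integral of the same form as ours, with half the Brownian variance in the numerator. Our numerator comes from a price-dependent Cramér root, and our theorem concerns the discrete system itself. The proof uses standard tools for Markov additive processes: regeneration, exponential tilting and Poisson equations [11].

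Our algorithm also draws on earlier ideas. These are exponential weights [12], growing contexts for stationary processes [13], learning piecewise linear storage value functions [14], and their representation by convex conjugates (see, e.g., [15]). Its rounding step resembles Alaei's threshold rule [16]. Recent regret bounds for storage concern different benchmarks, namely a restricted policy class [17] or hindsight trading with capacity proportional to the horizon [18].

### B. Contributions

- We propose the *layer-pricing computation offloading* (LPCO) algorithm, which learns its Lyapunov function online. With $3E_{\max}$ of extra capacity it matches the optimal causal policy, for every battery size and every stationary process (Theorem 1). Both error terms in (1) disappear.
- We determine the required capacity within an additive constant, for every i.i.d. or finite hidden Markov model (Theorem 2). No smoothness, curvature or nondegeneracy is assumed, and the converse covers all causal policies.
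- We derive the optimal gap as a function of $B$. It is always $O(1/B)$. We find its leading constant in the polynomial regimes and its exact order in the exponential regime (Corollary 1).

Sections II and III give the model and the problem. Section IV describes the algorithm, and Section V states the main theorems. Section VI treats special cases and Section VII concludes. The longer proofs are in the Appendix.

## II. System Model

### A. Computation Model

We use the model of [1]. In slot $t$ the device observes $\omega^t=(\zeta^t,h^t,E^t)$, which consists of a request indicator, a channel gain, and the harvestable energy $E^t\in[0,E_H^{\max}]$. It then selects an energy–cost pair $(x^t,c^t)$ from a set $\mathcal A(\omega^t)$.

The idle action $(0,\phi\zeta)$ is always available, where $\phi$ is the penalty for dropping a task. If $\zeta=1$, the device may also use

$$(x,c)=\Big(\kappa_0Wf^2,\ \frac Wf\Big)\qquad\text{or}\qquad (x,c)=\Big(\frac{pL}{r(h,p)},\ \frac{L}{r(h,p)}\Big).$$

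The first pair is local execution of $W$ cycles at frequency $f\le f^{\max}$. A common frequency is optimal by [1, Lemma 1]. The second is offloading of $L$ bits at power $p\le p^{\max}$ and Shannon rate $r(h,p)$. Both must satisfy $x\le E_{\max}$ and the deadline $c\le\tau_d$, where $\tau_d\le\phi$.

Thus $\mathcal A(\omega)$ is a compact subset of $[0,E_{\max}]\times[0,\phi]$, and only the idle action has $x=0$.

### B. Energy Harvesting Model

A battery of capacity $B$ starts empty, and its level obeys

$$x^t\le B^t,\qquad B^{t+1}=B^t-x^t+e^t\le B,\qquad 0\le e^t\le E^t .$$

We assume that $(\omega^t)$ is stationary and that $\sum_tE^t=\infty$ almost surely. Put $\mu=\mathbb E E^t>0$.

We call the process *hidden Markov* if there is a stationary irreducible chain $(\sigma^t)$ on a finite set $\mathcal S$ such that the law of $(\omega^t,\sigma^{t+1})$, given $\sigma^t$ and the past, depends only on $\sigma^t$. These conditional laws are arbitrary. The i.i.d. model of [1] is the case $|\mathcal S|=1$.

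## III. Problem Formulation

### A. Execution Cost Minimization with a Finite Battery

The execution cost of a policy is $\mathrm{EC}=\limsup_T T^{-1}\sum_{t<T}\mathbb E c^t$. Let $\mathrm{EC}^*(B)$ be its infimum over all causal, possibly randomized, policies with capacity $B$. These policies may know the law of the process. The benchmark of [1] is $\mathrm{EC}^*(\infty)$.

### B. Problem Analysis

For an energy price $\lambda\ge0$, let

$$F(\omega,\lambda)=\min_{(x,c)\in\mathcal A(\omega)}\{c+\lambda(x-E)\}. \tag{2}$$

This is the per-slot problem of [1] without the floor $E_{\min}$, and it is solved as in [1, Propositions 2 and 3]. Let $(x_\lambda,c_\lambda)$ be the minimizer of least energy, and let $X_\lambda=x_\lambda-E$ be the net consumption.

The function $F(\omega,\cdot)$ is concave with right derivative $X_\lambda$. Hence $X_\lambda$ is nonincreasing and right-continuous in $\lambda$, and its left limit corresponds to the minimizer of greatest energy. Define

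$$g(\lambda)=\mathbb E F(\omega,\lambda),\qquad g^*=\max_{\lambda\ge0}g(\lambda),\qquad G=g^*-g,\qquad m(\lambda)=-\mathbb E X_\lambda .$$

Then $G$ is convex with right derivative $m$, and monotonicity gives

$$\mathbb E|X_\lambda-X_{\lambda'}|=|m(\lambda)-m(\lambda')|. \tag{3}$$

Since $g(0)\ge0$ and $g(\lambda)\le\phi-\lambda\mu$, the maximizers of $g$ form an interval $[\underline\lambda,\overline\lambda]\subset[0,\phi/\mu]$. No policy spends more than it harvests, so $\mathrm{EC}^*(\infty)\ge g^*$. The *required capacity* is

$$B^*(\varepsilon)=\inf\{B:\ \mathrm{EC}^*(B)\le g^*+\varepsilon\}.$$

## IV. Dynamic Computation Offloading: The LPCO Algorithm

In this section, we divide the battery into priced layers and learn their widths. The useful fact is that, at a fixed relative position inside a layer, the drift-plus-penalty has a supporting function that is affine in the widths.

### A. The LPCO Algorithm

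Fix $B>0$, a top price $\Lambda$ and an integer $M\ge2$. Put $\Delta=\Lambda/M$ and $\lambda_i=i\Delta$.

**Definition 1.** A *layering* is a vector $w=(w_0,\dots,w_M)\ge0$ with sum $B$. Its $i$th layer is $[y_i(w),y_{i+1}(w)]$, where $y_i(w)=\sum_{l<i}w_l$. Its Lyapunov function is

$$U_w(z)=\Delta\sum_{i=1}^M(z-y_i(w))^+=\max_{0\le k\le M}\{\lambda_kz-Q_k(w)\},\qquad Q_k(w)=\Delta\sum_{i=1}^ky_i(w). \tag{4}$$

The index $k$ attains the maximum when $z$ lies in layer $k$, and the index $0$ attains it when $z<0$.

The algorithm keeps one layering $w_\xi$ for each of $N$ *contexts* $\xi$. The context $\xi^t$ is a fixed function of finitely many observations preceding slot $t$. Because $\mathcal A(\omega)$ is not convex, the algorithm also simulates $M$ *replicas* of the device. Their energy deficits are $Z_1,\dots,Z_M$, initially zero, and $z$ denotes the mean deficit.

**Algorithm 1 (one epoch of $T$ slots).** Start every layering with equal widths, and set $\eta=\Lambda^{-1}\sqrt{N\ln(M+1)/T}$. In slot $t$, observe $\omega^t$, write $w=w_{\xi^t}$ and $w'=w_{\xi^{t+1}}$, and do the following.

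1. *Locate.* Choose the least $j$, and $u\in[0,1]$, such that $z=y_j(w)+uw_j$.
2. *Price.* For $i\le M$, let action $i$ be $(x_i,c_i)=(x_{\lambda_i},c_{\lambda_i})$. Let action $M+1$ be idle. Find the largest $l\in\{1,\dots,M+1\}$ with $z+x_{l-1}-E^t\ge y_l(w')$, and set $\bar x=\max\{x_l,\ y_l(w')-z+E^t\}$. If there is no such index, set $l=0$ and $\bar x=x_0$. Put $k=\min\{l,M\}$.
3. *Assign.* If $l=0$, all replicas take action $0$. Otherwise give action $l-1$ to as many replicas as possible, in increasing order of deficit, and action $l$ to the rest, subject to the mean energy being at most $\bar x$. Let $\hat x$ and $\hat c^t$ be the mean energy and the mean cost.
4. *Harvest.* Each deficit increases by the energy that its replica used and decreases by $\min\{E^t,z+\hat x\}$.
5. *Learn.* With $j,u,k$ held fixed, form the affine function
$$\ell_t(w,w')=F(\omega^t,\lambda_k)+(\lambda_k-\lambda_j)\big(y_j(w)+uw_j\big)+Q_j(w)-Q_k(w').$$
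Multiply each stored width by $e^{-\eta\partial}$, where $\partial$ is the derivative of $\ell_t$ in that width. Rescale each layering to have sum $B$.

The derivative in $w_i$ is $(\lambda_k-\lambda_i)(\mathbf 1_{i<j}+u\mathbf 1_{i=j})$, and the derivative in $w_i'$ is $-(\lambda_k-\lambda_i)^+$. They are added if $\xi^t=\xi^{t+1}$. In all cases $|\partial|\le\Lambda$. With a single context, the update favors the layers that were just crossed.

LPCO runs epochs $n=2,3,\dots$ with $T=2^n$, $\Lambda=n$, and $M$ the least power of two that is at least $n^2$. Epoch $n$ uses at most $n$ contexts, obtained by quantizing recent observations. The look-back and the quantizer are refined slowly, so that the contexts are nested and in the limit generate the whole past. Replicas persist across epochs and are cloned equally when $M$ grows.

The device follows one uniformly random replica, and a uniformly random clone of it at each cloning. It idles until its battery is first full. From then on it copies that replica's actions and stores all the energy that fits.

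Slot $t$ takes $O(\log^2t)$ arithmetic operations. Finding $l$ by bisection takes $O(\log\log t)$ solutions of (2).

### B. The Cost in Each Time Slot

For a function $U$ on $[0,B]$, define

$$(\mathcal T_\omega U)(z)=\min\big\{c+U((z+x-E)^+):\ (x,c)\in\operatorname{conv}\mathcal A(\omega),\ z+x-E\le B\big\}.$$

Let $\delta(\omega,\Lambda)=\phi\zeta-\min_{\mathcal A(\omega)}(c+\Lambda x)\in[0,\phi]$. By compactness and dominated convergence, $\mathbb E\delta(\omega,\Lambda)\to0$ as $\Lambda\to\infty$.

**Lemma 1.** *The mean deficit stays in $[0,B]$, and*

$$\hat c^t+U_{w'}(z^{t+1})-U_w(z^t)\le\ell_t(w,w')+2\Delta E_{\max}+\delta(\omega^t,\Lambda). \tag{5}$$

*Moreover, for any layerings $\tilde w,\tilde w'$ and $\tilde z=y_j(\tilde w)+u\tilde w_j$,*

$$\ell_t(\tilde w,\tilde w')\le(\mathcal T_{\omega^t}U_{\tilde w'})(\tilde z)-U_{\tilde w}(\tilde z). \tag{6}$$

*Proof.* By the choice of $l$, the point $z'=z+\bar x-E^t$ lies in layer $k$ of $w'$, or else $k=0$ and $z'<0$. If $l\ge1$, then $\bar x\in[x_l,x_{l-1}]$. Hence $\bar x-E_{\max}/M\le\hat x\le\bar x$. It follows that $z^{t+1}=(z+\hat x-E^t)^+\in[0,B]$ and

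$$U_{w'}(z^{t+1})\le U_{w'}(z')=\lambda_kz'-Q_k(w').$$

Each assigned action solves (2) at price $\lambda_k$ to within $\Delta E_{\max}+\delta(\omega^t,\Lambda)$. Also $\lambda_k(\bar x-\hat x)\le\Delta E_{\max}$. Therefore

$$\hat c^t+\lambda_k(\bar x-E^t)\le F(\omega^t,\lambda_k)+2\Delta E_{\max}+\delta(\omega^t,\Lambda).$$

Adding the two displays and using $U_w(z)=\lambda_jz-Q_j(w)$ gives (5).

For (6), equations (2) and (4) show that, for all $z\in[0,B]$,

$$F(\omega,\lambda_k)+\lambda_kz-Q_k(\tilde w')\le(\mathcal T_\omega U_{\tilde w'})(z). \tag{7}$$

Apply this at $\tilde z$, which lies in layer $j$ of $\tilde w$. ∎

**Lemma 2.** *For any fixed layerings $(\tilde w_\xi)$, on every sample path and every initial segment of an epoch,*

$$\sum_t\hat c^t\le\sum_t\big[\ell_t(\tilde w_{\xi^t},\tilde w_{\xi^{t+1}})+2\Delta E_{\max}+\delta(\omega^t,\Lambda)\big]+5\Lambda B\sqrt{NT\ln(M+1)} .$$

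*Proof.* On $M+1$ coordinates with losses in $[-\Lambda,\Lambda]$, exponential weights has regret at most $\ln(M+1)/\eta+\eta\Lambda^2n/2$ after $n$ updates [12, Theorem 2.2]. There are at most $2T$ updates over all contexts. The total regret in $\ell_t$ is therefore at most $BN\ln(M+1)/\eta+\eta\Lambda^2BT$.

An update multiplies each width by at least $e^{-2\eta\Lambda}$. It lowers each $y_i$ by at most $2\eta\Lambda B$, and so raises $U_w$ by at most $2\eta\Lambda^2B$. Now sum (5), use $0\le U_w\le\Lambda B$, and substitute $\eta$. ∎

## V. Performance Analysis

In this section, we check feasibility, compare LPCO with the optimal policy, and then evaluate the optimum.

### A. Feasibility

**Proposition 1.** *LPCO is feasible with capacity $B+3E_{\max}$, and $\mathbb Ec^t\le\mathbb E\hat c^t+o(1)$ as $t\to\infty$.*

*Proof.* The two energies assigned in a slot differ by at most $E_{\max}$, and the larger one goes to the smaller deficits. By induction, any two deficits differ by at most $E_{\max}$. Their mean lies in $[0,B]$, so the virtual levels $B+2E_{\max}-Z_i$ lie in $[E_{\max},B+3E_{\max}]$.

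Once the real battery has been full, its level is always at least that of the replica it follows. Every action is then affordable. The charging time is almost surely finite, and the followed replica is uniform and independent of the side information. This gives the cost bound. ∎

### B. Comparison with the Optimal Policy

**Theorem 1.** *For every $B>0$ and every stationary process as in Section II, the LPCO algorithm with capacity $B+3E_{\max}$ satisfies*

$$\mathrm{EC}_{\rm LPCO}\le\mathrm{EC}^*(B).$$

*For an i.i.d. process, a single epoch with one context satisfies*

$$\frac1T\sum_t\mathbb E\hat c^t\le\mathrm{EC}^*(B)+\mathbb E\delta(\omega,\Lambda)+\frac{\Lambda(B+2E_{\max})}M+5\Lambda B\sqrt{\frac{\ln(M+1)}T}. \tag{8}$$

*Proof.* See Appendix A. ∎

**Remark 1.** The errors in (8) are reduced by computation and time, while those in (1) are reduced by enlarging the battery. In exchange, LPCO needs memory, which LODCO does not.

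### C. The Required Battery Capacity

For a hidden Markov process, let $\varrho_\lambda(\vartheta)$ be the Perron eigenvalue of the matrix

$$P_\lambda(\vartheta)_{\sigma\sigma'}=\mathbb E\big[e^{\vartheta X_\lambda(\omega^0)}\mathbf 1\{\sigma^1=\sigma'\}\mid\sigma^0=\sigma\big].$$

In the i.i.d. case, $\varrho_\lambda(\vartheta)=\mathbb Ee^{\vartheta X_\lambda}$. In general $\varrho_\lambda(0)=1$ and $\varrho'_\lambda(0)=-m(\lambda)$.

**Definition 2.** If $m(\lambda)=0$, set $\theta(\lambda)=0$ and $v(\lambda)=\varrho''_\lambda(0)/2$. Otherwise let $\theta(\lambda)$ be the nonzero root of $\varrho_\lambda(\theta)=1$ and set $v(\lambda)=m(\lambda)/\theta(\lambda)$. If there is no such root, set $v(\lambda)=0$.

**Theorem 2.** *For every hidden Markov process, and in particular every i.i.d. process, there is a constant $C$ such that for all $\varepsilon>0$,*

$$|B^*(\varepsilon)-\beta(\varepsilon)|\le C,\qquad\text{where}\qquad \beta(\varepsilon)=\int_0^{2\phi/\mu}\frac{v(\lambda)}{\varepsilon+G(\lambda)}\,d\lambda . \tag{9}$$

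*Consequently $\mathrm{EC}^*(\infty)=g^*$. LPCO achieves $\mathrm{EC}^*(\infty)+\varepsilon$ with any capacity above $\beta(\varepsilon)+C+3E_{\max}$, and no causal policy does so with a capacity below $\beta(\varepsilon)-C$.*

*Proof.* Appendices B–D prove (9). The remaining claims follow from (9) and Theorem 1. ∎

**Remark 2.** The formula has the following informal reading. Where a Lyapunov function $U$ has slope $\lambda$ and its curvature varies like $e^{\theta z}$, the drift-plus-penalty is $g(\lambda)+vU''$. Setting this equal to $g^*+\varepsilon$ gives $dz/d\lambda=v/(\varepsilon+G)$. The error in this calculation is controlled by the local variation of $m$. Since $m$ is monotone and bounded, the errors have a bounded sum.

## VI. Special Cases

Write $\mathrm{Gap}(B)=\mathrm{EC}^*(B)-g^*$. By Theorem 1, each statement below also holds for the gap of LPCO as a function of its capacity.

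**Corollary 1.** *For a hidden Markov process, the following hold as $B\to\infty$.*

*(a) In all cases, $B\cdot\mathrm{Gap}(B)\to\int_{\underline\lambda}^{\overline\lambda}v\,d\lambda$. In particular, the gap is $o(1/B)$ whenever $g$ has a unique maximizer $\lambda^*$.*

*(b) Suppose that $\lambda^*>0$, $v(\lambda^*)>0$, and $G(\lambda)\sim a|\lambda-\lambda^*|^\alpha$ with $a>0$ and $\alpha>1$. Then*

$$\mathrm{Gap}(B)\sim\left(\frac{2\pi v(\lambda^*)}{\alpha\sin(\pi/\alpha)\,a^{1/\alpha}B}\right)^{\alpha/(\alpha-1)}.$$

*If $\alpha=2$, and $G\in C^4$ and $v\in C^2$ near $\lambda^*$, then $\mathrm{Gap}(B)=\pi^2v(\lambda^*)^2/(aB^2)+O(B^{-3})$.*

*(c) Suppose that $m(\lambda^*-)<0<m(\lambda^*)$ and that $m$ is Lipschitz near $\lambda^*$ on each side. Let $d$ be the sum of the two one-sided limits of $v/|m|$ at $\lambda^*$. If $d>0$, then $\mathrm{Gap}(B)=\Theta(e^{-B/d})$. If $\lambda^*=0$, the same holds using only the right side.*

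*Proof.* It suffices to evaluate $\beta$ and invert. By Lemma 3 in Appendix B, $v$ is bounded, so dominated convergence gives $\varepsilon\beta(\varepsilon)\to\int_{\{G=0\}}v$. This is (a).

In (b), $m$ is continuous and zero at $\lambda^*$, and $v(\lambda^*)>0$. So $\lambda^*$ lies inside the core of Appendix B, and $v$ is continuous there by Lemma 3. Substitute $\lambda-\lambda^*=(\varepsilon/a)^{1/\alpha}t$ and use $\int_0^\infty(1+t^\alpha)^{-1}dt=\pi/(\alpha\sin(\pi/\alpha))$. In the smooth case, the integrand near $\lambda^*$ is $v(\lambda^*)/(\varepsilon+a(\lambda-\lambda^*)^2)$, plus terms odd in $\lambda-\lambda^*$, plus a uniformly bounded remainder. Hence $\beta=\pi v(\lambda^*)/\sqrt{a\varepsilon}+O(1)$.

In (c), write $\beta=\int(v/|m|)\,|d\ln(\varepsilon+G)|$. On each side of $\lambda^*$, either $v=0$ or Lemma 3 applies, so $v/|m|$ is within $O(|\lambda-\lambda^*|)$ of its limit. Since $|m|/(\varepsilon+G)=O(1/|\lambda-\lambda^*|)$, we get $\beta=d\ln(1/\varepsilon)+O(1)$. ∎

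**Remark 3.** The error in (9) cannot be replaced by a constant plus $o(1)$. Suppose that the only execution option has energy $1$ and delay $\tau_d<\phi$, and that all $\zeta^t$ and $E^t$ are independent fair bits. Then $\beta(\varepsilon)=(\phi-\tau_d)/(4\varepsilon)$. Fractional capacity is useless in this system, so $B^*(\varepsilon)$ is always an integer.

## VII. Conclusions

We determined the battery capacity needed by an EH offloading device up to an additive constant, for all i.i.d. and finite hidden Markov models. One statistics-free algorithm attains this capacity, and it remains within $3E_{\max}$ of the optimal capacity for every stationary process. The constant in (9) depends on the law of the process, and we have not optimized it. We also leave open the best convergence rate in (8).

## Appendix

### A. Proof of Theorem 1

*A benchmark function.* Extend the process to negative times, and let $\mathbf p^t=(\dots,\omega^{t-2},\omega^{t-1})$. Let $\mathcal C$ be the set of continuous, convex, nondecreasing functions on $[0,B]$, with the supremum norm.

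The operator $\mathcal T_\omega$ maps $\mathcal C$ into itself. Convexity and monotonicity are immediate. Compactness gives lower semicontinuity, which for a finite convex function on $[0,B]$ implies continuity. The operator is also order-preserving and nonexpansive.

For $\alpha\in(0,1)$, the contraction principle therefore gives a bounded measurable map $\mathbf p\mapsto V_{\mathbf p}\in\mathcal C$ with

$$V_{\mathbf p^t}=\mathbb E\big[\mathcal T_{\omega^t}(\alpha V_{\mathbf p^{t+1}})\mid\mathbf p^t\big].$$

Under any policy of capacity $B$, the deficit $z^t=B-B^t$ satisfies $z^0=B$ and $(z^t+x^t-E^t)^+\le z^{t+1}\le B$. Iterating the fixed-point equation gives $\mathbb EV_{\mathbf p^0}(B)\le\sum_t\alpha^t\mathbb Ec^t$. Put $\gamma_\alpha=(1-\alpha)\mathbb EV_{\mathbf p^0}(B)$. The upper Abel limit is at most the upper Cesàro limit, so

$$\limsup_{\alpha\to1}\gamma_\alpha\le\mathrm{EC}^*(B). \tag{10}$$

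Let $\bar U_{\mathbf p}=\alpha(V_{\mathbf p}-V_{\mathbf p}(0))$. By stationarity, the subtracted constants have the same mean at times $t$ and $t+1$. Thus every $\mathbf p^t$-measurable $\tilde z\in[0,B]$ satisfies

$$\mathbb E\big[(\mathcal T_{\omega^t}\bar U_{\mathbf p^{t+1}})(\tilde z)-\bar U_{\mathbf p^t}(\tilde z)\big]=(1-\alpha)\mathbb EV_{\mathbf p^t}(\tilde z)\le\gamma_\alpha . \tag{11}$$

*Approximation by layerings.* For $U\in\mathcal C$ with $U(0)=0$, take the layering $\tilde w$ for which $U_{\tilde w}$ has slope $\min\{\Lambda,\Delta\lfloor U'/\Delta\rfloor\}$. Then

$$0\le U-U_{\tilde w}\le\Delta B+\int_0^B(U'-\Lambda)^+dz,$$

and the right side tends to zero along the epochs.

By martingale convergence in the separable space $C[0,B]$, the conditional mean of $\bar U_{\mathbf p^t}$ given a sufficiently fine context approximates $\bar U_{\mathbf p^t}$ in mean norm. This conditional mean takes finitely many values, each in $\mathcal C$ and zero at the origin. Since the contexts are nested, epoch $n$ admits layerings $(\tilde w_\xi)$ with

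$$\epsilon_n:=\mathbb E\|\bar U_{\mathbf p^t}-U_{\tilde w_{\xi^t}}\|_\infty\longrightarrow0 .$$

*Conclusion.* The pair $(j,u)$ is determined before slot $t$, so the point $\tilde z$ in (6) is $\mathbf p^t$-measurable. By (6) and (11),

$$\mathbb E\ell_t(\tilde w_{\xi^t},\tilde w_{\xi^{t+1}})\le\gamma_\alpha+2\epsilon_n .$$

By Lemma 2, the expected cost of any initial segment of epoch $n$ is at most $\gamma_\alpha$ times its length, plus $o(2^n)$. Summing over epochs and using Proposition 1 gives $\mathrm{EC}_{\rm LPCO}\le\gamma_\alpha$. Now apply (10).

*The i.i.d. bound.* Here $\bar U$ does not depend on the past. Take its layering $\tilde w$ as above. Let $z_\Lambda$ be the point where $\bar U'$ reaches $\Lambda$, or $B$ if there is none, and put $z_0=\min\{\tilde z,z_\Lambda\}$. Then

$$U_{\tilde w}(\tilde z)\ge\bar U(z_0)+\Lambda(\tilde z-z_0)-\Delta B .$$

Applying (7) at $z_0$, with $\lambda_k\le\Lambda$ and $U_{\tilde w}\le\bar U$, gives

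$$\ell_t(\tilde w,\tilde w)\le(\mathcal T_{\omega^t}\bar U)(z_0)-\bar U(z_0)+\Delta B .$$

Lemma 2, (11) and (10) now give (8). ∎

### B. Preliminaries for Theorem 2

Choose the energy unit so that $\max\{E_{\max},E_H^{\max}\}=1$. Then $|X_\lambda|\le1$ and $|m|\le1$. Put $\Lambda_0=2\phi/\mu$. From now on, $C$ denotes a positive constant that may change between occurrences. It may depend on the model, but not on $\varepsilon$ or on the prices.

*Cycles.* Start the hidden chain in a fixed state $\sigma_0$, and let $\tau$ be its return time. Put $\bar\tau=\mathbb E\tau$ and $Y_\lambda=\sum_{t<\tau}X_\lambda(\omega^t)$. Then $|Y_\lambda|\le\tau$ and $\mathbb EY_\lambda=-\bar\tau m(\lambda)$.

Let $R=R_\lambda(\vartheta)$ be the right Perron vector of $P_\lambda(\vartheta)$, normalized to have stationary mean one. For $\vartheta$ in a fixed bounded interval, these matrices lie in a compact convex set of irreducible matrices. On that set the Perron eigenvalue and eigenvector are smooth and positive. The chain rule and (3) give the following property.

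**(P)** On bounded $\vartheta$-intervals, $\varrho$, $R$ and their first three $\vartheta$-derivatives are bounded. They change by at most $C|m(\lambda)-m(\lambda')|$ when $\lambda$ is replaced by $\lambda'$. Moreover, $\varrho\ge1/C$ and $R_\sigma\ge1/C$.

Tilt each step by the density $e^{\vartheta X_\lambda}R_{\sigma'}/(\varrho R_\sigma)$, and write $\mathbb E^\vartheta$ for the tilted expectation. This density lies in $[1/C,C]$. Hence the hitting time of $\sigma_0$ has uniformly geometric tails under the tilted laws, from every initial state. Over a cycle the densities multiply to $e^{\vartheta Y_\lambda}\varrho^{-\tau}$, so

$$\mathbb Ee^{\vartheta Y_\lambda}=\mathbb E^\vartheta\big[\varrho_\lambda(\vartheta)^\tau\big]. \tag{12}$$

Thus $\varrho_\lambda(\vartheta)-1$ has the sign of $\mathbb Ee^{\vartheta Y_\lambda}-1$. If $Y_\lambda$ does not take both signs, then $v(\lambda)=0$. If it takes both signs and $m\ne0$, then $\theta$ exists, is unique, and has the sign of $m$. If $m=0$, differentiating $\mathbb E[e^{\vartheta Y_\lambda}\varrho^{-\tau}]=1$ twice gives $v=\mathbb EY_\lambda^2/(2\bar\tau)$.

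*The core.* Define

$$\lambda_-=\sup\{\lambda:Y_\lambda\ge0\text{ a.s.}\},\qquad\lambda_+=\inf\{\lambda:Y_\lambda\le0\text{ a.s.}\},$$

with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. If $\lambda_-\ge\lambda_+$, then $v\equiv0$ and the converse is trivial. Achievability in that case is treated at the end of Appendix D.

Assume that $\lambda_-<\lambda_+$. Then $m<0$ below $\lambda_-$ and $m>0$ from $\lambda_+$ on, so $[\underline\lambda,\overline\lambda]\subset[\lambda_-,\lambda_+]$. Define the *core* $I=(\lambda_a,\lambda_b)$ as follows.

- If $\underline\lambda=\lambda_-$, put $\lambda_a=\lambda_-$ and call the left side *closed*. Otherwise fix $\lambda_a\in(\lambda_-,\underline\lambda)$ and call it *open*.
- If $\overline\lambda=\lambda_+$, put $\lambda_b=\lambda_+$ and call the right side *closed*. Otherwise fix $\lambda_b\in(\overline\lambda,\min\{\lambda_+,\Lambda_0\})$ and call it *open*.

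Beyond a closed side, $v=0$. Beyond an open side, $G\ge1/C$.

There is $\kappa>0$ such that

$$\mathbb E(Y_\lambda)^+\ge\kappa\quad\text{and}\quad\mathbb E(-Y_\lambda)^+\ge\kappa\qquad(\lambda\in I). \tag{13}$$

Indeed, both means are positive on $(\lambda_-,\lambda_+)$. The first is nonincreasing and the second is nondecreasing. The first could therefore approach zero only at a closed right end. But in that case $m\le0$ on $I$, so the first dominates the second. The argument for the second mean is symmetric.

For $t\ge0$, put $K^\pm_\lambda(t)=\mathbb E(\pm Y_\lambda-t)^+/\bar\tau$. For $q>0$, put

$$\Phi_\lambda(q)=q\int_0^1(1-t)\varrho_\lambda''(tmq)\,dt-1 .$$

By Taylor's formula, $\Phi_\lambda(q)=(\varrho_\lambda(mq)-1)/(m^2q)$ if $m\neq0$, and $\Phi_\lambda(q)=qv-1$ if $m=0$.

**Lemma 3.** *There are positive constants $v_{\min},v_{\max},\eta_0$ such that $v\le v_{\max}$ everywhere and $v\ge v_{\min}$ on $I$. For $\lambda,\lambda'\in I$ and $t\ge0$, with $\theta=\theta(\lambda)$,*

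$$\sum_\pm\int_0^\infty K^\pm_\lambda(t)e^{\pm\theta t}dt=v(\lambda), \tag{14}$$

$$\mathbb P(\pm Y_\lambda>t)+K_\lambda^\pm(t)\le Ce^{\mp\theta t-\eta_0t}, \tag{15}$$

$$\mathbb E\big[|Y_\lambda-Y_{\lambda'}|\,\mathbf 1\{\pm Y_\lambda>t\}\big]\le C|m(\lambda)-m(\lambda')|\,e^{\mp\theta t-\eta_0t}, \tag{16}$$

$$\Phi_\lambda(q)\le-\frac1C\Big(\frac1{v(\lambda)}-q\Big)\quad\text{for }0<q\le\frac1{v(\lambda)}, \tag{17}$$

$$|v(\lambda)-v(\lambda')|\le C|m(\lambda)-m(\lambda')|. \tag{18}$$

*Proof.* By (P), $\varrho\le1-m\vartheta+C\vartheta^2$ for $|\vartheta|\le1$. Hence $|\theta|\ge\min\{1,|m|/C\}$, which together with (P) bounds $v$ above.

By Tonelli's theorem, the left side of (14) is $\mathbb E[e^{\theta Y_\lambda}-1-\theta Y_\lambda]/(\bar\tau\theta^2)$, read as $\mathbb EY_\lambda^2/(2\bar\tau)$ when $\theta=0$. This equals $v$. By (13), $K_\lambda^\pm(t)\ge(\kappa-t)^+/\bar\tau$. One of the two exponentials in (14) is at least one, so $v\ge\kappa^2/(2\bar\tau)$. In particular, $\theta$ is bounded on $I$.

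For the tail bounds, choose $\theta_0\in\{0,\theta\}$ with $\pm\theta_0=\max\{0,\pm\theta\}$. Since $\varrho_\lambda(\theta_0)=1$, every nonnegative function $Z$ of the cycle satisfies

$$\mathbb E[Z\,\mathbf 1\{\pm Y_\lambda>t\}]\le e^{-(\pm\theta_0+\eta_0)t}\,\mathbb E^{\theta_0}[Ze^{\eta_0\tau}].$$

For small $\eta_0$, taking $Z=1$ and integrating in $t$ gives (15). Next take $Z=\sum_{i<\tau}|X_\lambda-X_{\lambda'}|(\omega^i)$. Apply the Markov property before and after step $i$, together with (3). The $i$th term contributes at most $Ce^{\eta_0i}\,\mathbb P^{\theta_0}(\tau>i)\,|m(\lambda)-m(\lambda')|$. Summing over $i$ gives (16).

Inequality (17) is clear if $m=0$. Otherwise $\vartheta=mq$ lies between $0$ and $\theta$, so $\varrho\le1$. The function $\mathbb Ee^{\vartheta Y_\lambda}$ equals one at $0$ and at $\theta$, and by (13) its second derivative is at least $\kappa^2$. With (12), this yields

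$$\tfrac12\kappa^2\vartheta(\theta-\vartheta)\le1-\mathbb Ee^{\vartheta Y_\lambda}\le(1-\varrho)\,\mathbb E^\vartheta\tau\le C(1-\varrho).$$

Dividing by $m^2q$ proves (17).

Finally, suppose that $q=1/v(\lambda')\le1/v(\lambda)$. By (P),

$$0=\Phi_{\lambda'}(q)\le\Phi_\lambda(q)+C|m(\lambda)-m(\lambda')|.$$

Now (17) and $v\le v_{\max}$ give (18). ∎

*A change of variable.* Put $H=\varepsilon+G$ and $s(\lambda)=\int_{\lambda_a}^\lambda du/H(u)$. We regard functions of the price as functions of $s$. The core becomes an interval $(0,S)$, and

$$\frac{d\ln H}{ds}=m,\qquad g+H=g^*+\varepsilon,\qquad 0\le\beta(\varepsilon)-\int_0^Sv\,ds\le C. \tag{19}$$

Let $\varpi$ be the measure $dm$ on $(0,S)$, with unit masses added at $0$ and $S$. Its total mass is at most $4$. For a constant $0<\eta_1\le\min\{1,\eta_0v_{\min}/2\}$, define

$$D(s)=\int e^{-\eta_1|s-s'|}\,\varpi(ds').$$

Then $\ln D$ is $\eta_1$-Lipschitz, and

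$$\int_{\mathbb R}D\,ds\le8/\eta_1,\qquad \varpi([s-r,s+r])\le e^{\eta_1r}D(s). \tag{20}$$

Both halves of the proof perturb the ideal curve $dz/ds=v$ by a term of order $AD$, where $A$ is a large constant. Until $\eta_1$ and $A$ are fixed, the constants $C$ do not depend on them.

### C. Proof of the Converse in Theorem 2

Define $y(s)=\int_0^s(v-AD)^+ds'$ on the core, and let

$$U(z)=\max_{\lambda\in[\lambda_a,\lambda_b]}\Big\{\lambda z-\int_{\lambda_a}^\lambda y(u)\,du\Big\}.$$

This function is nondecreasing.

*Drift over a cycle.* Consider any policy during a cycle. Suppose that its battery deficit, shifted by a constant, moves from $z=y(\lambda_0)$ to $z'$. Then $z'\ge z+\sum_t(x^t-E^t)$. By (2),

$$\sum_{t<\tau}c^t+U(z')-U(z)\ge\sum_{t<\tau}F(\omega^t,\lambda_0)+\max_\lambda\int_{\lambda_0}^\lambda\big(Y_u+z-y(u)\big)du .$$

The integrand is nonincreasing in $u$. The maximum is therefore the integral of its positive part above $\lambda_0$, plus the integral of its negative part below $\lambda_0$.

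Let $s_0=s(\lambda_0)$, and let $m_0,v_0,D_0$ be the values at $s_0$. Since $m$ is nondecreasing, (19) gives $H(s_0\pm r)\ge H(s_0)e^{\pm m_0r}$. The mean of the right side is thus at least $\bar\tau\,[g(\lambda_0)+H(\lambda_0)J]$, where

$$J=\sum_\pm\int_0^\infty K^\pm_{s_0\pm r}\big(|y(s_0\pm r)-y(s_0)|\big)\,e^{\pm m_0r}dr .$$

Here the kernels are taken to be zero outside the core. Put $r_1=\bar\tau/\kappa\ge1$.

*Claim: for large $A$, we have $J\ge1$ whenever $s_0\in[r_1,S-r_1]$.*

Suppose first that $AD_0\ge v_{\max}e^{r_1}$. Then $y$ is constant within distance $r_1$ of $s_0$. By (13), the side on which $\pm m_0\ge0$ contributes at least $r_1\kappa/\bar\tau=1$.

Now suppose that $AD_0<v_{\max}e^{r_1}$. By (14),

$$\sum_\pm\int_0^\infty K^\pm_{s_0}(v_0r)e^{\pm m_0r}dr=1 .$$

Write $\varpi_r=\varpi([s_0-r,s_0+r])$. For $s=s_0\pm r$ in the core, (18) gives $|y(s)-y(s_0)|\le(v_0+C\varpi_r)r$. Also $\pm Y_s\le\pm Y_{s_0}$, and $K_s^\pm$ is convex with slope $-\mathbb P(\pm Y_s>t)/\bar\tau$. Use (15) to change the argument of the kernel, and (16) to change its index. This gives

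$$K_s^\pm\big(|y(s)-y(s_0)|\big)\ge K^\pm_{s_0}(v_0r)-C(1+r)\varpi_r\,e^{\mp m_0r-\eta_0v_0r}. \tag{21}$$

Outside the core, $\varpi_r\ge1$, so (21) holds by (15). By (20), the error terms in (21) contribute at most $CD_0$ to $J$.

There is also a gain near $s_0$. For large $A$, (18) and (20) show that $v-AD\le v_0-AD_0/4$ on $[s_0,s_0+1)$. Since $AD_0\le C$ and $v_0\ge v_{\min}$, the slope of $y$ there is at most $v_0-AD_0/C$. By (13) and the Cauchy–Schwarz inequality, $\mathbb P(Y_s>\kappa/2)\ge\kappa^2/(4\mathbb E\tau^2)$.

Hence, for $0<r<\min\{1,\kappa/(2v_{\max})\}$, the plus case of (21) holds with an additional term $rAD_0/C$ on the right. It follows that $J\ge1-CD_0+AD_0/C$, which proves the claim.

*Conclusion.* Fix such an $A$. Suppose that $B\le y(S-r_1)-y(r_1)$, and set $z^t=y(r_1)+B-B^t$. Each cycle is independent of the past. By the claim and (19), its expected cost plus drift is at least $\bar\tau(g^*+\varepsilon)$.

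The drifts telescope, and $U$ is bounded on this range. The $n$th return time differs from $n\bar\tau$ by $o(n)$ in mean, and the costs are bounded. Therefore $\mathrm{EC}^*(B)\ge g^*+\varepsilon$.

By (19) and (20), $y(S-r_1)-y(r_1)\ge\beta(\varepsilon)-C$. If $S\le2r_1$, then $\beta(\varepsilon)\le C$ and there is nothing to prove. Applying the result to $\varepsilon'>\varepsilon$ and letting $\varepsilon'\downarrow\varepsilon$ gives $B^*(\varepsilon)\ge\beta(\varepsilon)-C$. ∎

### D. Proof of Achievability in Theorem 2

*The price curve.* Extend the core down to price $0$ if its left side is open, and up to $\Lambda_0$ if its right side is open. The added parts have $s$-length at most $C$. For a small constant $0<q_0\le1/v_{\max}$, set

$$q=\max\{q_0,\ 1/v-AD\}\ \text{ on the core},\qquad q=q_0\ \text{ on the added parts}.$$

Define a coordinate $z\in[0,\bar z]$ by $dz=ds/q$. On the core, $1/q-v\le v_{\max}AD/q_0$. Once $q_0$, $\eta_1$ and $A$ are fixed, (19) and (20) therefore give

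$$\bar z\le\beta(\varepsilon)+C. \tag{22}$$

Let $p(z)$ be the price at coordinate $z$. Outside $[0,\bar z]$, extend $p$ by its endpoint values and set $q=0$. Write $p'=qH$ and $\vartheta=mq$. Then $d\ln H/dz=\vartheta$, and both $q$ and $|\vartheta|$ are at most $1/v_{\min}$.

At deficit $z$, the policy takes the action $(x_{p(z)},c_{p(z)})$ and moves to $z+X_{p(z)}$. Boundary rules are given below. The policy does not observe the hidden state.

*The Lyapunov function.* Write $\mathbb E_\sigma$ for expectation over one step from $\sigma$ to $\sigma'$. Let $\psi(\lambda)$ be the solution, with stationary mean zero, of

$$\mathbb E_\sigma[F(\omega,\lambda)+\psi_{\sigma'}(\lambda)]=g(\lambda)+\psi_\sigma(\lambda).$$

Its right derivative $b(\lambda)$ satisfies $\mathbb E_\sigma[X_\lambda+b_{\sigma'}]=b_\sigma-m$. Differentiating the Perron equation at $\vartheta=0$ gives the same equation, so $b=\partial_\vartheta R_\lambda(0)$.

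Put $\chi=(R-1-\vartheta b)/\vartheta^2$, extended continuously to $\vartheta=0$. By (P), both $b$ and $\chi$ are bounded and Lipschitz in $(m,\vartheta)$. Define

$$U_\sigma(z)=\int_0^zp+\psi_\sigma(p(z))+p'(z)\,\chi_\sigma(p(z),\vartheta(z)).$$

Fix $z$ and let $\lambda=p(z)$. Call $[z-1,z+1]$ the *window*. For $|t|\le1$,

$$U_\sigma(z+t)=\int_0^zp+\lambda t+\psi_\sigma(\lambda)+\Xi_\sigma(t),$$

where

$$\Xi_\sigma(t)=\int_0^t\big[t-r+b_\sigma(p(z+r))\big]\,p'(z+r)\,dr+(p'\chi_\sigma)(z+t).$$

Any minimizer of (2) at price $\lambda$, with cost $c$ and net consumption $X$, therefore satisfies

$$\mathbb E_\sigma[c+U_{\sigma'}(z+X)]-U_\sigma(z)=g(\lambda)+\mathbb E_\sigma\Xi_{\sigma'}(X)-\Xi_\sigma(0). \tag{23}$$

We show that, under the policy, the right side is at most $g(\lambda)+H(\lambda)=g^*+\varepsilon$.

*Case 1: $q\le2q_0$ throughout the window.* The function $H$ changes by a bounded factor on the window, so $|\Xi_\sigma|\le Cq_0H$, with $C$ independent of $q_0$. Fixing $q_0$ small proves the bound. This argument applies to every minimizer of (2).

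*Case 2: $q>2q_0$ somewhere in the window.* The window has bounded $s$-length, so $D\le C/A$ throughout it. At the endpoints of the core, $D\ge1$. For large $A$, the window therefore lies inside the core. By (18) and (20), the oscillations over the window satisfy

$$\operatorname{osc}m+\operatorname{osc}q\le C(1+A\eta_1)D\le C(A^{-1}+\eta_1), \tag{24}$$

where $D$ is evaluated at the center. For small $\eta_1$ and large $A$, this is less than $q_0$. Hence $q=1/v-AD$ at the center.

Freezing $b$, $\chi$, $q$ and $\vartheta$ at the center gives

$$|\Xi_\sigma(t)-qHf_\sigma(t)|\le CH(\operatorname{osc}m+\operatorname{osc}q),$$

where

$$f_\sigma(t)=\int_0^t(t-r+b_\sigma)e^{\vartheta r}dr+\chi_\sigma e^{\vartheta t}=\frac{e^{\vartheta t}R_\sigma-1-\vartheta(t+b_\sigma)}{\vartheta^2}.$$

The equations for $R$ and $b$ yield

$$q\big[\mathbb E_\sigma f_{\sigma'}(X_\lambda)-f_\sigma(0)\big]=q\,\frac{(\varrho-1)R_\sigma+m\vartheta}{\vartheta^2}=1+R_\sigma\Phi_\lambda(q).$$

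When $m=0$, the middle expression is read as its limit as $\vartheta\to0$. By (17) and (24), the right side of (23) is at most

$$g(\lambda)+H\big[1-AD/C+C(1+A\eta_1)D\big].$$

Choosing first $\eta_1$ small and then $A$ large makes the bracket at most one.

*The boundaries.* The following rules keep $z$ bounded and preserve the drift bound.

- If the right side is open, idle whenever $z>\bar z+1$. There $\Xi=0$, so the cost plus drift is at most $g(\Lambda_0)+\phi\le0\le g^*$. The deficit never exceeds $\bar z+2$.
- If the right side is closed, no change is needed. By right-continuity, $Y_{\lambda_+}\le0$ almost surely. Every sum of consecutive values of $X_{\lambda_+}$ is then at most $2|\mathcal S|$. Otherwise, adding paths from and to $\sigma_0$, each shorter than $|\mathcal S|$, would produce a positive sum over complete cycles with positive probability. Hence $z\le\bar z+1+2|\mathcal S|$.
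- If the lowest price is $0$, discard harvested energy as needed to keep $z\ge-1$. This does not affect the drift, because each $U_\sigma$ is constant on $z<0$.
- If the lowest price is $\lambda_->0$, use the minimizer of greatest energy whenever $z\le0$. These points belong to Case 1. The corresponding cycle sums are nonnegative, so the argument above gives $z\ge-1-2|\mathcal S|$.

After an initial charging period, the policy can be started at $z=0$ with battery level $\bar z+2+2|\mathcal S|-z$. This level always lies between $1$ and $\bar z+3+4|\mathcal S|$, so every action is affordable. The functions $U_\sigma$ are bounded on this range. Summing the drift bound gives $\mathrm{EC}\le g^*+\varepsilon$, and (22) gives $B^*(\varepsilon)\le\beta(\varepsilon)+C$.

Finally, if $\lambda_-\ge\lambda_+$, use the constant price $\lambda_+$ with $\bar z=0$. Then $\Xi=0$, and the last three boundary rules apply at that price. The cost is at most $g^*$ with a bounded battery, in agreement with $\beta=0$. ∎
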